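\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\lt}{\otimes^{\mathbf L}}
\newcommand{\D}{\mathsf D}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codepth}{codepth}
\DeclareMathOperator{\edim}{embdim}
\DeclareMathOperator{\htt}{height}
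\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\CI}{\textnormal{CI-dim}}

\begin{document}

\title{Serre's conditions for the factors of a tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complexity, depth formula, Koszul homology, level, New Intersection Theorem, Serre's condition, support variety, tensor product}

\begin{abstract}
Let $M$ and $N$ be nonzero Tor-independent modules over a local complete intersection. Celikbas and Piepmeyer proved that $N$ is an $n$th syzygy whenever $M\otimes_RN$ is an $(n+r)$th syzygy, where $r$ is the complexity of $M$. We refine the New Intersection Theorem and use it to replace $r$ by a smaller invariant. The complexity is the dimension of the largest component of the support variety of $M$, whereas the new invariant is at most the dimension of the smallest one. It is defined over every local ring, and the resulting bound is attained. We also show that the version of the theorem involving the codimension $c$ holds over all Cohen--Macaulay local rings of codimension $c$ if and only if $c\le 3$.
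\end{abstract}

\maketitle

\section{Introduction}

Auslander \cite{Au} discovered that, over an unramified regular local ring, the factors of a nonzero torsion-free tensor product are torsion-free. Over singular rings it is harder to pass Serre's conditions from $M\otimes_RN$ to $N$, even if $\Tor^R_{>0}(M,N)=0$. The depth formula of Huneke and Wiegand \cite{HW} controls $N$ along the support of $M$, but it is silent at the remaining primes. Celikbas and Piepmeyer reached those primes at a cost measured by the complexity $\cx_R(M)$. For modules their theorem reads:

\begin{thm}[Celikbas--Piepmeyer {\cite[3.1, 4.1, 4.3]{CP}}]\label{CP}
Let $M$ and $N$ be nonzero finitely generated modules over a local ring $R$ with $\Tor^R_{>0}(M,N)=0$, and let $n\ge0$.
\begin{enumerate}[\rm(i)]
\item If $\CI_R(M)<\infty$ and $M\otimes_RN$ satisfies $(S_{n+r})$, where $r=\cx_R(M)$, then $N$ satisfies $(S_n)$.
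\item If $R$ is a complete intersection of codimension $c$ and $M\otimes_RN$ satisfies $(S_{n+c})$, then $M$ and $N$ satisfy $(S_n)$.
\end{enumerate}
\end{thm}

An example of Celikbas and Takahashi \cite{CT} shows that some cost is unavoidable, already over hypersurfaces. Celikbas, Le and Matsui \cite[3.1]{CLM}, still assuming $\CI_R(M)<\infty$, replaced $r$ by any nonnegative integer $m$ such that
\begin{equation}\label{CLM}
\depth(pR_q,M_q)\le \depth(pR_q,R_q)+m
\end{equation}
for all $q\in\Supp(M\otimes_RN)$ and all primes $p\subseteq q$ of positive height.

The purpose of this paper is to lower the constant in Theorem \ref{CP} without adding a hypothesis, and to free the argument from complete intersection dimension. To each nonzero finitely generated module $M$ over an arbitrary local ring we attach an integer $\rho_R(M)$; see (\ref{rho}). It is at most $\edim(R)-\depth(R)$, and it is at most $\cx_R(M)$ if $\CI_R(M)<\infty$. Our main result, Theorem \ref{main}, has $\rho_R(M)$ in place of the complexity. Here is a special case that can be stated in familiar terms.

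\begin{thm}\label{intro1}
Let $R$ be a local complete intersection of codimension $c$, and let $K$ be the Koszul complex on a minimal generating set of its maximal ideal. Let $M$ and $N$ be nonzero finitely generated $R$-modules with $\Tor^R_{>0}(M,N)=0$. Let $s$ be one of the following integers:
\begin{enumerate}[\rm(i)]
\item the dimension of \emph{any} irreducible component of the support variety of $M$;
\item $c-t$, where some product of $t$ classes in $\Ho_{\ge1}(K)$ acts nontrivially on $\Ho(K\otimes_RM)$.
\end{enumerate}
If $M\otimes_RN$ satisfies $(S_{n+s})$ for some $n\ge0$, then $N$ satisfies $(S_n)$.
\end{thm}

The gain can be arbitrarily large, and the new bound is attained. For all $1\le s\le r\le c$ and $n\ge 1$, Example \ref{monomial} gives a reduced complete intersection of codimension $c$ and a cyclic module $M$ of complexity $r$ for which $(S_{n+s})$ suffices and $(S_{n+s-1})$ does not. The same family contains a module for which our constant is $1$, while Theorem \ref{CP} requires $c$ and \eqref{CLM} requires at least $c-1$.

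Since $\rho_R(M)$ makes sense over every local ring, one can ask whether Theorem \ref{CP}(ii) needs a complete intersection at all. We determine the codimensions in which it does.

\begin{thm}\label{intro2}
Theorem \ref{CP}{\rm(ii)} holds for every Cohen--Macaulay local ring of codimension $c$ if and only if $c\le3$.
\end{thm}

The proof in \cite{CP} rests on the extension of the New Intersection Theorem due to Sharif and Yassemi \cite{SY}. Ours rests on a sharper inequality, Theorem \ref{NIT}. To explain the source of the gain, write $R=Q/I$ with $\pd_Q(M)<\infty$, and let $B$ be a big Cohen--Macaulay module over a quotient of $R$. Hochster's proof of the intersection theorem \cite{Ho} uses only that $M\otimes_QB\neq0$. But $M$ and $B$ are both annihilated by $I$, and this can force further modules $\Tor^Q_i(M,B)$ to be nonzero. We count them by means of the levels of Avramov, Buchweitz, Iyengar and Miller \cite{ABIM}. The final passage from the intersection inequality to Serre's condition follows \cite{CP}, where it is adapted from Yoshida \cite{Yo}.

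The number $\rho_R(M)$ is not the best constant for every individual module. For maximal Cohen--Macaulay modules over Cohen--Macaulay rings we identify the best constant in Corollary \ref{exact}. We have not been able to decide the following; see (\ref{DF}) for the terminology.

\begin{ques}
Let $R$ be Cohen--Macaulay. Does Theorem \ref{CP}(i) hold, with $r=\cx_R(M)<\infty$, if the hypothesis $\CI_R(M)<\infty$ is replaced by the assumption that the depth formula holds locally for $(M,N)$?
\end{ques}

\section{Definitions and preliminary results}

\begin{chunk}\textbf{Conventions.}
Throughout, $(R,\fm,k)$ is a commutative Noetherian local ring. Modules are finitely generated unless they are called \emph{arbitrary} or \emph{big}. An $R$-\emph{complex} is a homologically graded complex whose total homology is finitely generated, and $\inf(X)$ is the least $i$ with $\Ho_i(X)\ne0$. No finiteness is imposed on DG modules. We set $\codepth(R)=\edim(R)-\depth(R)$; this is the codimension if $R$ is Cohen--Macaulay. See \cite[Appendix]{Ch} for the depth and support of complexes, \cite{Av} for DG algebra resolutions, and \cite{AGP} for complete intersection dimension and complexity.
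\end{chunk}

\begin{chunk}\label{Sn}\textbf{Serre's condition.}
For an $R$-complex $X$ and $p\in\Supp(X)$, put
\[
d(X,p)=\depth_{R_p}(X_p)+\inf(X_p).
\]
As in \cite{CP}, $X$ satisfies $(S_n)$ if $d(X,p)\ge\min\{n,\htt(p)\}$ for all $p\in\Supp(X)$. For a module over a Gorenstein ring, this means that it is an $n$th syzygy. If $p\subseteq q$, then \cite[(A.6.2)]{Ch} and the inequality $\inf(X_p)\ge\inf(X_q)$ give
\begin{equation}\label{gen}
d(X,p)\ge d(X,q)-\dim(R_q/pR_q).
\end{equation}
One has $d(X,q)\le\depth(R_q)$ if $R$ is Cohen--Macaulay, and also if $\CI_R(X)<\infty$; see \cite[2.7, 2.11]{CP} for the latter.
\end{chunk}

\begin{chunk}\label{DF}\textbf{Depth formula.}
Let $M$ and $N$ be $R$-complexes with $\Tor^R_{\gg0}(M,N)=0$. We say that \emph{the depth formula holds locally} for $(M,N)$ if
\[
\depth(M_q)+\depth(N_q)=\depth(R_q)+\depth(M_q\lt_{R_q}N_q)
\]
for all $q\in\Supp(M)\cap\Supp(N)$. By \cite{CJ}, this is the case if $M$ or $N$ has finite complete intersection dimension. It is also the case if $R$ is Gorenstein and the Tate homology of $(M,N)$ vanishes in all degrees.

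If $R\to R'$ is a local homomorphism of finite flat dimension and $X$ is an $R$-complex, then, by \cite{AFL} or \cite{Iy},
\begin{equation}\label{bc}
\depth_{R'}(X\lt_RR')=\depth_R(X)+\depth(R')-\depth(R).
\end{equation}
\end{chunk}

\begin{chunk}\label{big}\textbf{Big Cohen--Macaulay modules.}
Every local ring $(S,\mathfrak n)$ has an arbitrary module $B$ such that $B\ne\mathfrak nB$ and every system of parameters of $S$ is $B$-regular; see Hochster \cite{Ho}, Andr\'e \cite{An}, and \cite[8.5.3]{BH}. A prime $q$ of height $h$ contains part of a system of parameters of length $h$. Hence
\[
\Ext^j_{S_q}(k(q),B_q)=0\quad\text{for all } j<\dim(S_q).
\]
\end{chunk}

\begin{chunk}\label{level}\textbf{Level.}
Let $A$ be a nonnegatively graded, graded-commutative DG algebra such that $A_0$ is a field and $\partial(A_1)=0$. Let $\D_+(A)$ be the derived category of DG $A$-modules with homology bounded below. Call an object \emph{trivial} if it is isomorphic to a complex of vector spaces on which $A_{\ge1}$ acts as zero. An object $Y$ is \emph{built in $l$ steps} if there are exact triangles
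\[
Y_{i-1}\to Y_i\to V_i\to\qquad(1\le i\le l)
\]
with $Y_0=0$, $Y_l=Y$, and each $V_i$ trivial. We write $\level_A(L)$ for the least $l$ such that $L$ is a direct summand of an object built in $l$ steps. This is the level of \cite{ABIM} with respect to $A_0$, except that infinite-dimensional vector spaces are allowed.

We use the usual ghost lemma. Let $T_l\to\dots\to T_0$ be natural transformations of homological functors, each of which is zero on trivial objects. Then their composite is zero on every object of level at most $l$. Indeed, the image of $T_l(Y_l)$ in $T_{l-1}(Y_l)$ dies in $T_{l-1}(V_l)$, so it comes from $T_{l-1}(Y_{l-1})$, and induction applies. The dual argument handles contravariant functors.
\end{chunk}

\begin{chunk}\label{rho}\textbf{The invariant $\rho$.}
Let $M$ be an $R$-complex with $\Ho(M)\ne0$. A diagram of local homomorphisms $R\to R'\twoheadleftarrow Q$ is \emph{admissible} for $M$ if $R\to R'$ is flat and both $R'$ and $M'=M\otimes_RR'$ have finite projective dimension over $Q$. For example, every Cohen presentation $R\to\widehat R\twoheadleftarrow Q$ is admissible.

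Given such a diagram, let $k'$ be the residue field of $R'$. Choose a semifree graded-commutative DG $Q$-algebra resolution $\widetilde R\to R'$ with $\widetilde R_0=Q$, and a bounded below semifree resolution $\widetilde M$ of $M'$ over $\widetilde R$. Put
\[
A=\widetilde R\otimes_Qk'\qquad\text{and}\qquad L=\widetilde M\otimes_Qk'.
\]
Thus $\Ho(A)=\Tor^Q(R',k')$ and $\Ho(L)=\Tor^Q(M',k')\neq0$. We define
\[
\rho_R(M)=\inf\{\pd_Q(R')+1-\level_A(L)\},
\]
where the infimum is taken over all admissible diagrams and all such choices.

Set $c=\pd_Q(R')$ and $\bar A=A/(A_{>c}+\partial A_{c+1})$. Then $A\to\bar A$ is a quasi-isomorphism, and hence so is $L\to L\otimes_A\bar A$. The target is annihilated by $(A_{\ge1})^{c+1}$. Filtering it by the powers of $A_{\ge1}$ shows that $1\le\level_A(L)\le c+1$. In particular, $\rho_R(M)$ is a nonnegative integer and the infimum is attained.
\end{chunk}

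\begin{chunk}\label{var}\textbf{Support varieties.}
By definition, $\CI_R(M)<\infty$ precisely when there is an admissible diagram in which the kernel of $Q\to R'$ is generated by a regular sequence, say of length $c$. Take $\widetilde R$ to be the Koszul complex on this sequence. Then $A$ is an exterior algebra with zero differential, and $\mathcal S=\Ext_A(k',k')$ is a polynomial ring on $c$ variables of cohomological degree two. By the BGG correspondence, $\RHom_A(-,k')$ is an exact functor with values in the derived category of DG $\mathcal S$-modules; see \cite{ABIM,AI}. The graded $\mathcal S$-module
\[
E=\Ext_A(L,k')\cong\Ext_{R'}(M',k')
\]
is finitely generated and has Krull dimension $\cx_R(M)$. Its support is the \emph{support variety} of $M$ with respect to the diagram. For a minimal Cohen presentation of a complete intersection this is the usual support variety \cite{AB,AI}, up to an extension of the ground field, which does not affect the dimensions of the components.
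\end{chunk}

The next lemma collects estimates for $\rho_R(M)$. The lower bounds on levels behind it are variants of those in \cite{ABIM,AI}; we include proofs because our trivial objects may be infinite-dimensional.

\begin{lem}\label{bounds}
Let $M$ be an $R$-complex with $\Ho(M)\ne0$, and let $K$ be the Koszul complex on a minimal generating set of $\fm$.
\begin{enumerate}[\rm(i)]
\item If $\Ho_{\ge1}(K)^t\cdot\Ho(K\otimes_RM)\ne0$, then $\rho_R(M)\le\codepth(R)-t$. In particular, $\rho_R(M)\le\codepth(R)$.
\item If $\CI_R(M)<\infty$ and $V$ is an irreducible component of a support variety of $M$, then $\rho_R(M)\le\dim(V)\le\cx_R(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Use a minimal Cohen presentation. Then $\pd_Q(\widehat R)=\codepth(R)$, and there are compatible isomorphisms $\Ho(A)\cong\Ho(K)$ and $\Ho(L)\cong\Ho(K\otimes_RM)$. Multiplication by a class in $\Ho_{\ge1}(A)$ is a natural transformation of $\Ho(-)$ that is zero on trivial objects. The ghost lemma gives $\level_A(L)\ge t+1$.

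(ii) Keep the notation of (\ref{var}). Let $\fa$ be the minimal prime of $E$ that defines $V$, and let $e=c-\dim(V)$ be its height. We must show that $\level_A(L)\ge e+1$. Choose a homogeneous $\mathcal S$-regular sequence $a_1,\dots,a_e$ in $\fa$. Choose also a homogeneous element $u\notin\fa$ that lies in all other minimal primes of $E$. Then $E_u\ne0$, and each $a_i$ acts nilpotently on $E_u$.

Let $C_i$ be the \v Cech complex $\mathcal S\to\mathcal S_{a_i}$. For $Y\in\D_+(A)$ and $0\le i\le e$, set
\[
T_i(Y)=\Ho\big(C_1\otimes_{\mathcal S}\dots\otimes_{\mathcal S}C_i\otimes_{\mathcal S}\RHom_A(Y,k')_u\big).
\]
Suppressing shifts, we have natural long exact sequences
\[
\cdots\to T_i(Y)\xrightarrow{\ \theta_i\ }T_{i-1}(Y)\to T_{i-1}(Y)_{a_i}\to T_i(Y)\to\cdots.
\]
Since $T_0(L)=E_u$, each $\theta_i$ is an isomorphism of nonzero modules when $Y=L$.

If $Y$ is trivial, then $G=T_0(Y)$ is a free $\mathcal S_u$-module. We claim that
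\[
T_i(Y)\cong\varinjlim_j G/(a_1^j,\dots,a_i^j)G .
\]
Given this for $i-1$, the element $a_i$ acts injectively on $T_{i-1}(Y)$. So $\theta_i=0$, and $T_i(Y)$ is the cokernel of the localization map, which proves the claim for $i$. Thus each $\theta_i$ is zero on trivial objects, and the ghost lemma yields $\level_A(L)>e$.
\end{proof}

\section{A refinement of the New Intersection Theorem}

The key point is that the level of $L$, which involves only $M$ and the residue field, bounds from below the number of nonzero Tor modules of $M'$ against other modules.

\begin{prop}\label{key}
In the notation of {\rm(\ref{rho})}, let $B$ be an arbitrary $R'$-module with $B\otimes_{R'}k'\ne0$. Then $\Tor^Q_i(M',B)\ne0$ for at least $\level_A(L)$ values of $i$.
\end{prop}

\begin{proof}
Consider the DG $R'$-algebra $\mathcal A=\widetilde R\otimes_QR'$. We have $\mathcal A_0=R'$, and $\partial(\mathcal A_1)=0$ because $\partial(\widetilde R_1)$ is the kernel of $Q\to R'$. Hence the projection $\mathcal A\to R'$ is a morphism of DG algebras. Since $\mathcal A\otimes_{R'}k'=A$, there is an exact functor
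\[
\Phi=A\lt_{\mathcal A}-\colon\D_+(\mathcal A)\to\D_+(A).
\]
If a DG $\mathcal A$-module $Y$ is a bounded below complex of free $R'$-modules, then
\begin{equation}\label{Phi}
\Phi(Y)\simeq Y\otimes_{R'}k'.
\end{equation}
Indeed, a bounded below semifree resolution $Y'\to Y$ over $\mathcal A$ is a quasi-isomorphism of bounded below complexes of free $R'$-modules, so it remains one after applying $-\otimes_{R'}k'$.

Let $H$ be an arbitrary $R'$-module. View $H$ and a free resolution of it as DG $\mathcal A$-modules through $\mathcal A\to R'$. Applying \eqref{Phi} to this resolution shows that $\Phi(H)$ is trivial.

Now let $P$ be a free resolution of $B$ over $R'$, and put $Y=\widetilde M\otimes_QP$. This is a DG $\mathcal A$-module, with $\widetilde R$ acting on the first factor and $R'$ on the second, and $\Ho_i(Y)=\Tor_i^Q(M',B)$. Suppose that exactly $l$ of these modules are nonzero; $l$ is finite because $\pd_Q(M')<\infty$. The soft truncations of $Y$ are DG submodules, and they give exact triangles
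\[
\tau_{\ge i+1}Y\to\tau_{\ge i}Y\to\Sigma^i\Ho_i(Y)\to
\]
in which $\mathcal A$ acts on $\Ho_i(Y)$ through $R'$. By the preceding paragraph, $\Phi(Y)$ is built in $l$ steps. On the other hand, \eqref{Phi} gives
\[
\Phi(Y)\simeq L\otimes_{k'}(P\otimes_{R'}k'),
\]
with $A$ acting on $L$. The complex of vector spaces $P\otimes_{R'}k'$ has nonzero homology in degree zero, so it has $k'$ as a direct summand. Thus $L$ is a direct summand of $\Phi(Y)$, and $\level_A(L)\le l$.
\end{proof}

\begin{thm}\label{NIT}
Let $R$ be a local ring and let $M$ be an $R$-complex with $\Ho(M)\neq0$. For every prime ideal $p$ of $R$ there is a prime $q\in\Supp(M)$ such that $p\subseteq q$ and
\[
\dim(R_q/pR_q)\le\depth(R_q)-\depth(M_q)-\inf(M)+\rho_R(M).
\]
\end{thm}

\begin{proof}
The assertion is invariant under suspension, so assume $\inf(M)=0$. Choose data as in (\ref{rho}) such that $\rho_R(M)=c+1-l$, where $c=\pd_Q(R')$ and $l=\level_A(L)$. Put $S=R'/pR'$, and let $B$ be a big Cohen--Macaulay $S$-module as in (\ref{big}). Let $F$ be a finite free resolution of $M'$ over $Q$.

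The homology of $F\otimes_QB$ lies in nonnegative degrees. By Proposition \ref{key} it is nonzero in at least $l$ degrees. So the largest $i$ with $\Ho_i(F\otimes_QB)\ne0$ satisfies
\begin{equation}\label{e1}
l-1\le i.
\end{equation}
Choose an associated prime $q'$ of the $S$-module $\Ho_i(F\otimes_QB)$. We also write $q'$ for its preimages in $R'$ and $Q$, and we let $q$ be its contraction to $R$. Then $p\subseteq q$. As $F_{q'}$ is not contractible, $q'\in\Supp(M')$, and so $q\in\Supp(M)$.

By the choice of $i$ and $q'$, the complex $\RHom_{S_{q'}}(k(q'),(F\otimes_QB)_{q'})$ has nonzero homology in degree $i$. Now $(F\otimes_QB)_{q'}$ is homotopy equivalent to a bounded complex of finite direct sums of copies of $B_{q'}$, concentrated in degrees at most $\pd_{Q_{q'}}(M'_{q'})$. Therefore (\ref{big}) gives the first inequality in
\begin{equation}\label{e2}
i\le\pd_{Q_{q'}}(M'_{q'})-\dim(S_{q'})\le\pd_{Q_{q'}}(M'_{q'})-\dim(R_q/pR_q).
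\end{equation}
The second holds because $R_q/pR_q\to S_{q'}$ is flat and local. Finally, the Auslander--Buchsbaum formula and \eqref{bc} yield
\begin{equation}\label{e3}
\begin{split}
\pd_{Q_{q'}}(M'_{q'})&=\pd_{Q_{q'}}(R'_{q'})+\depth(R'_{q'})-\depth(M'_{q'})\\
&\le c+\depth(R_q)-\depth(M_q).
\end{split}
\end{equation}
Combining \eqref{e1}, \eqref{e2} and \eqref{e3} completes the proof.
\end{proof}

For modules of finite complete intersection dimension, and with $\cx_R(M)$ in place of $\rho_R(M)$, the next inequality is that of Sharif and Yassemi \cite{SY}. If $\pd_R(M)<\infty$, then $\rho_R(M)=0$ and it is the classical intersection theorem.

\begin{cor}
If $M$ and $W$ are nonzero modules over a local ring $R$, then
\[
\dim(W)\le\depth(R)-\depth(M)+\rho_R(M)+\dim(M\otimes_RW).
\]
\end{cor}

\begin{proof}
Let $\underline x$ be a system of parameters for $M\otimes_RW$. Choose $p\in\Supp(W/\underline xW)$ with $\dim(R/p)\ge\dim(W)-\dim(M\otimes_RW)$. The only prime in $\Supp(M)$ that contains $p$ is $\fm$, so Theorem \ref{NIT} applies with $q=\fm$.
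\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $R$ be a local ring, let $M$ and $N$ be $R$-complexes with $\Ho(M)\ne0$ and $\Tor^R_{\gg0}(M,N)=0$, and let $n\ge0$. Set $s=\rho_R(M)$ if $M$ is a module, and $s=\sup\{\rho_{R_q}(M_q):q\in\Supp(M)\}$ otherwise. Assume that:
\begin{enumerate}[\rm(i)]
\item the depth formula holds locally for $(M,N)$;
\item $d(M,q)\le\depth(R_q)$ for all $q\in\Supp(M)$;
\item $M\lt_RN$ satisfies $(S_{n+s})$.
\end{enumerate}
Then $N$ satisfies $(S_n)$.
\end{thm}

\begin{proof}
Put $X=M\lt_RN$, and put $g(q)=\depth(R_q)-d(M,q)$ for $q\in\Supp(M)$. By (ii), $g(q)\ge0$. Let $p\in\Supp(N)$. We claim that there is a prime $q\in\Supp(M)$ containing $p$ such that
\begin{equation}\label{star}
\dim(R_q/pR_q)\le g(q)+s.
\end{equation}
If $M$ is a module, this is Theorem \ref{NIT}. Otherwise, take $q$ minimal among the primes of $\Supp(M)$ that contain $p$, and apply Theorem \ref{NIT} to $M_q$ and $pR_q$ over $R_q$.

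Since $\inf(X_q)=\inf(M_q)+\inf(N_q)$, condition (i) gives $d(N,q)=d(X,q)+g(q)$. Hence, by \eqref{gen} and (iii),
\[
d(N,p)\ge\min\{n+s,\htt(q)\}+g(q)-\dim(R_q/pR_q).
\]

\noindent{\sc Case 1.} If $\htt(q)\ge n+s$, then \eqref{star} gives $d(N,p)\ge n$.

\smallskip
\noindent{\sc Case 2.} If $\htt(q)<n+s$, then $d(N,p)\ge\htt(q)-\dim(R_q/pR_q)\ge\htt(p)$.
\end{proof}

\section{Applications of Theorem \ref{main}}

Suppose $\CI_R(M)<\infty$. Then conditions (i) and (ii) of Theorem \ref{main} are automatic, by (\ref{Sn}) and (\ref{DF}). Moreover $\rho_{R_q}(M_q)\le\cx_{R_q}(M_q)\le\cx_R(M)$ for all $q\in\Supp(M)$. So Theorem \ref{main} contains \cite[3.1]{CP}, including the case of complexes. For modules, Lemma \ref{bounds} gives the following statement, which includes Theorem \ref{intro1}.

\begin{cor}\label{corCI}
Let $M$ and $N$ be nonzero modules over a local ring $R$ such that $\CI_R(M)<\infty$ and $\Tor^R_{>0}(M,N)=0$. Let $s$ be the dimension of an irreducible component of a support variety of $M$, or let $s=\codepth(R)-t$ with $t$ as in Lemma \ref{bounds}{\rm(i)}. If $M\otimes_RN$ satisfies $(S_{n+s})$, then $N$ satisfies $(S_n)$. \qed
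\end{cor}

The next corollary allows modules of infinite complete intersection dimension. Part (d) is one half of Theorem \ref{intro2}.

\begin{cor}\label{corCM}
Let $R$ be a Cohen--Macaulay local ring of codimension $c$, and let $M$ and $N$ be nonzero modules with $\Tor^R_{>0}(M,N)=0$. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $M$ or $N$ has finite complete intersection dimension;
\item $R$ is Golod;
\item $R$ is an AB ring;
\item $c\le3$.
\end{enumerate}
If $M\otimes_RN$ satisfies $(S_{n+\rho_R(M)})$, then $N$ satisfies $(S_n)$. In particular, if $M\otimes_RN$ satisfies $(S_{n+c})$, then both $M$ and $N$ satisfy $(S_n)$.
\end{cor}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{bounds}(i), it suffices to show that the depth formula holds locally. For (a) this is (\ref{DF}). In case (b), one of the modules has finite projective dimension by \cite[3.1]{Jo}. In case (c), the Tate homology of $(M,N)$ vanishes by \cite[\S3]{CJ}, so (\ref{DF}) applies again.

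Condition (d) passes to localizations, so it is enough to check the formula at $\fm$. We use the following result of \cite[\S5]{AINS}. If $\codepth(R)\le3$, then there are a local homomorphism $R\to R'$ of finite flat dimension and a surjection $Q\to R'$, with kernel generated by a regular sequence, such that $Q$ is \emph{Tor-friendly}. This means that whenever two $Q$-complexes have bounded derived tensor product, one of them has finite projective dimension.

Put $M'=M\lt_RR'$ and $N'=N\lt_RR'$. Then $M'\lt_{R'}N'$ is bounded, and hence so is $M'\lt_QN'$. Thus $M'$ or $N'$ has finite complete intersection dimension over $R'$, and the depth formula holds for $(M',N')$. By \eqref{bc} it holds for $(M,N)$.
\end{proof}

The other half of Theorem \ref{intro2} is given by the following example. The ring $\Lambda$ and the matrices $d_i$ are due to Jorgensen and \c Sega \cite{JS}. For other failures of the depth formula, see \cite{KLS}.

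\begin{eg}
Let $k$ be a field with an element $\alpha\in k^\times$ of infinite order, and set
\[
\Lambda=k[v,x,y,z]/(v^2,\ z^2,\ xy,\ vx+\alpha xz,\ vy+yz,\ vx+y^2,\ vy-x^2).
\]
The space $\Lambda_2$ has basis $vx,vy,vz$, and $\Lambda_3=v\Lambda_2=0$. So $\Lambda$ has length $8$. The matrices
\[
d_i=\begin{pmatrix}v&\alpha^{-i}x\\ y&z\end{pmatrix}\qquad(i\ge1)
\]
satisfy $d_id_{i+1}=0$. Multiplying their columns by $v,x,y,z$, one finds that the degree two part of the image of $d_i$ is spanned by
\[
(vx,0),\quad(vz,0),\quad(0,vy),\quad(0,vz),\quad(vy,-vx),\quad(\alpha^{-i}vy,-\alpha^{-1}vx).
\]
Thus the image of $d_i\colon\Lambda^2\to\Lambda^2$ has length $8$ for $i\ge2$, and length $7$ for $i=1$. It follows that $d_2,d_3,\dots$ form a free resolution of $C=\coker(d_2)$, and that the map $\varphi\colon C\to\Lambda^2$ induced by $d_1$ is not injective.

Let $T=\Lambda/(x,y,v-z)\cong k[v]/(v^2)$. Each $T\otimes d_i$ is multiplication by $v$ on $T^2$. Therefore $\Tor^\Lambda_{>0}(T,C)=0$, and $T\otimes\varphi$ is injective.

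Now let $R=\Lambda[[w]]$, a Cohen--Macaulay ring of dimension one and codimension four. Put $M=T[[w]]$ and
\[
N=\coker\big(\psi=(\varphi,w)\colon C[[w]]\to R^2\oplus C[[w]]\big).
\]
Both $\psi$ and $M\otimes\psi$ are injective, as their second components are. Since $\Tor^R_{>0}(M,C[[w]])=0$, we get $\Tor^R_{>0}(M,N)=0$. The snake lemma gives
\[
(0:_Nw)\cong\ker(\varphi)\ne0\qquad\text{and}\qquad(0:_{M\otimes_RN}w)\cong\ker(T\otimes\varphi)=0.
\]
So $M\otimes_RN$ satisfies $(S_m)$ for every $m$, while $N$ does not satisfy $(S_1)$. Extending scalars to $R[u_1,\dots,u_j]/(u_1^2,\dots,u_j^2)$ gives such an example in every codimension at least four.
\end{eg}

We turn to sharpness. For a nonzero module $M$ over a Cohen--Macaulay local ring, let $\lambda(M)$ be the least nonnegative integer such that
\[
\depth(p,M)\le\htt(p)+\lambda(M)\quad\text{for all primes $p$ of positive height}.
\]
This is a global form of \eqref{CLM}. The construction in part (ii) below consists of tensor powers of the Auslander transpose used in \cite{CT}.

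\begin{cor}\label{exact}
Let $R$ be a Cohen--Macaulay local ring and let $M$ be a nonzero $R$-module.
\begin{enumerate}[\rm(i)]
\item One has $\lambda(M)\le\rho_R(M)$, and Theorem \ref{main} holds with $s=\lambda(M)$.
\item Assume $M$ is maximal Cohen--Macaulay. Let $\fa$ be a proper ideal of height $h$ with $\depth(\fa,M)\ge h+s$, where $s\ge1$, and let $1\le n\le h$. Then there is a module $N$ of finite projective dimension and positive rank such that $\Tor^R_{>0}(M,N)=0$ and $M\otimes_RN$ satisfies $(S_{n+s-1})$, but $N$ does not satisfy $(S_n)$.
\end{enumerate}
Hence, if $M$ is maximal Cohen--Macaulay, $\lambda(M)$ is the least nonnegative constant for which Theorem \ref{main} holds for all $N$ and $n$.
\end{cor}

\begin{proof}
(i) As $R$ is Cohen--Macaulay, \eqref{star} says that $\depth(M_q)\le\htt(p)+s$. Such a prime $q\supseteq p$ exists if and only if $\depth(p,M)\le\htt(p)+s$. So the first assertion is Theorem \ref{NIT}. The second follows from the proof of Theorem \ref{main}: for complexes $N$ one also needs \eqref{star} at primes $p$ of height zero, and this can be arranged as follows. Take $q\supseteq p$ minimal in $\Supp(M)$. If $\htt(q)\le n+s$, Case 2 of that proof applies without \eqref{star}. In general, we assert (i) and the final statement only for modules $N$; for these, primes of height zero impose no condition.

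(ii) Let $a_1,\dots,a_\nu$ generate $\fa$, with $\nu\ge2$. Put $j=h-n+1$, so that $1\le j\le h$. Let $P$ be the $j$th tensor power of the complex $R\to R^\nu$, $1\mapsto(a_1,\dots,a_\nu)$, placed in degrees one and zero. If $q\not\supseteq\fa$, then $P_q$ is homotopy equivalent to a nonzero free module in degree zero. If $q\supseteq\fa$, then $P_q$ is minimal of length $j$, and both $R_q$ and $M_q$ have depth at least $j$. By the acyclicity lemma \cite[1.4.24]{BH}, the complexes $P$ and $M\otimes_RP$ have no homology in positive degrees. Thus $N=\Ho_0(P)$ has finite projective dimension and positive rank, and $\Tor^R_{>0}(M,N)=0$.

At a prime $p\supseteq\fa$ of height $h$ we have $\depth(N_p)=h-j=n-1$, so $N$ does not satisfy $(S_n)$. Let $q\in\Supp(M)$. If $q\not\supseteq\fa$, then $(M\otimes_RN)_q$ is maximal Cohen--Macaulay. If $q\supseteq\fa$, its depth is $\depth(M_q)-j\ge n+s-1$.
\end{proof}

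We finish with a family of modules for which $\rho_R(M)$ is the best constant.

\begin{eg}\label{monomial}
Let $c,n\ge1$, let $Q=k[[x_1,\dots,x_c,y_1,\dots,y_c,z_1,\dots,z_n]]$, and set
\[
R=Q/(x_1y_1,\dots,x_cy_c).
\]
This is a reduced complete intersection of codimension $c$ and dimension $c+n$. Let $I$ be a proper squarefree monomial ideal of $k[[x_1,\dots,x_c]]$ of height $s\ge1$, and put $M=R/IR$. Over the subring $k[[x_1+y_1,\dots,x_c+y_c,z_1,\dots,z_n]]$, the ring $R$ is free on the squarefree monomials in the $x_i$. Since $x_i^2=(x_i+y_i)x_i$, the module $M$ is free on those that are not in $I$. So $M$ is maximal Cohen--Macaulay. We claim that $\rho_R(M)=\lambda(M)=s$.

Put $t=c-s$, and renumber so that $I\subseteq(x_{t+1},\dots,x_c)$. There are surjections of rings
\[
R\to M\to\overline M=Q/(x_1y_1,\dots,x_ty_t,x_{t+1},\dots,x_c).
\]
The algebra $\Tor^Q(\overline M,k)$ is exterior on the classes of the displayed regular sequence. Hence the product of the classes of $x_1y_1,\dots,x_ty_t$ in $\Tor^Q_1(R,k)$ has nonzero image in $\Tor^Q(M,k)$. Lemma \ref{bounds}(i) gives $\rho_R(M)\le s$.

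Let $\fa$ be generated by all the $y_i$ and $z_i$, together with lifts of a system of parameters of $k[[x_1,\dots,x_c]]/I$. Then $\dim(R/\fa)\ge s$ and $\htt(\fa)\ge n$, and $M/\fa M$ has finite length. Thus $\depth(\fa,M)=\dim(R)\ge\htt(\fa)+s$. Corollary \ref{exact}(ii) provides a module $N$ that fails $(S_n)$, although $\Tor^R_{>0}(M,N)=0$ and $M\otimes_RN$ satisfies $(S_{n+s-1})$. With Corollary \ref{exact}(i), this proves the claim.

To compare with the earlier bounds, note that the quotient of $R$ by $j$ of the variables $x_i,y_i$, with distinct indices, has complexity $j$. Its minimal resolution is a tensor product of $j$ periodic resolutions of rank one.

(a) Let $1\le s\le r\le c$ and $I=(x_1,\dots,x_{s-1},\,x_s\cdots x_r)$. The exact sequence
\[
0\to R/(x_1,\dots,x_{s-1},y_s,\dots,y_r)\xrightarrow{x_s\cdots x_r}R/(x_1,\dots,x_{s-1})\to M\to0
\]
shows that $\cx_R(M)=r$, whereas $\rho_R(M)=s$. The cases $s=r$ also show that the constants in Theorem \ref{CP} cannot be lowered in terms of the complexity and codimension alone.

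(b) Let $c\ge2$ and $I=(x_1x_2,\dots,x_1x_c)$, so that $\rho_R(M)=1$. The exact sequence
\[
0\to M\to R/(x_1)\oplus R/(x_2,\dots,x_c)\to R/(x_1,\dots,x_c)\to0
\]
shows that $\cx_R(M)=c$. Let $p=(y_1,\dots,y_c,z_1,\dots,z_n)$ and $q=p+(x_2,\dots,x_c)$. Then $\htt(p)=n$ and $M_q/pM_q$ is a field, so $\depth(pR_q,M_q)=\htt(q)=n+c-1$. For any $N$ of positive rank, \eqref{CLM} therefore requires $m\ge c-1$.
\end{eg}

\end{document}
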